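\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Multiple self-intersections: exact tails]
{Multiple self-intersections of planar Brownian motion:
exact tails and the critical exponential moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the renormalized $k$-fold self-intersection local time of planar
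Brownian motion. Bass and Chen found its tails for $k=2$. We find the exact
leading constant in both tails for every $k$. The upper tail is a stretched
exponential governed by a Gagliardo--Nirenberg inequality. The lower tail is
doubly exponential and is governed by the minimum of a Laguerre polynomial.
We deduce two laws of the iterated logarithm and the existence of planar
polymer measures with repulsion of any order. For $k=2$, we also prove that
the exponential moment is infinite at Le Gall's critical exponent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $B$ be a standard Brownian motion in $\R^2$, with transition density
$p_s$. We consider the formal expression
\[
 \int_{0<t_1<\dots<t_k<t}\ \prod_{i=1}^{k-1}
 \delta_0(B_{t_{i+1}}-B_{t_i})\,dt_1\cdots dt_k,\qquad k\ge2,
\]
which measures the $k$-fold self-intersections of the path. It is infinite
and must be renormalized. Fix a smooth radial probability density $f$
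supported in the unit disc, and put
\[
 f_\eps(x)=\eps^{-2}f(x/\eps),\qquad
 G(x)=\int_0^\infty e^{-s}p_s(x)\,ds,\qquad
 u_\eps=\int_{\R^2} f_\eps(x)G(x)\,dx .
\]
Let $\alpha_{k,\eps}(t)$ be the expression above with $f_\eps$ in place of
$\delta_0$, and let $\alpha_{1,\eps}(t)=t$. The \emph{renormalized
self-intersection local time} of order $k$ is
\begin{equation}\label{def}
 \gamma_k(t)=\lim_{\eps\to0}\gamma_{k,\eps}(t),\qquad
 \gamma_{k,\eps}(t)=\sum_{l=1}^k\binom{k-1}{l-1}(-u_\eps)^{k-l}
 \alpha_{l,\eps}(t).
\end{equation}
For every $t$ the limit exists in $L^2$ and does not depend on $f$, and it
has a version continuous in $t$; see \cite{Dyn88,Ros96}.

Varadhan \cite{Var69} constructed $\gamma_2$ in connection with Symanzik's
approach to Euclidean field theory. The higher orders are due to Dynkin and
Rosen \cite{Ros86,Dyn88}. The variables $\gamma_k$ are the coefficients in
the asymptotic expansions of the area of the Wiener sausage \cite{LG90} and
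of the range of a planar random walk \cite{BR05}. In polymer physics,
$\gamma_2$ is the energy of the Edwards model, and $\gamma_3$ is the
three-body energy used near the theta point \cite{Dup82}.

The tails of $\gamma_2$ are well understood. Le Gall \cite{LG94} showed that
there is a critical exponent $\beta_2\in(0,\infty)$ such that
$\E e^{\beta\gamma_2(1)}$ is finite for $\beta<\beta_2$ and infinite for
$\beta>\beta_2$. Bass and Chen \cite{BC04} expressed $\beta_2$ through a
Gagliardo--Nirenberg constant and proved that, for some $c\in(0,\infty)$,
\begin{equation}\label{BC}
 \log\PP(\gamma_2(1)\ge a)\sim-\beta_2a,\qquad
 \log\PP(\gamma_2(1)\le-a)\sim-c\,e^{2\pi a}
\end{equation}
as $a\to\infty$. They also obtained the corresponding laws of the iterated
logarithm. These results do not decide the case $\beta=\beta_2$.

For intersections of higher order, exact tail constants are known when no
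renormalization is involved. This covers independent paths
\cite{KM02,Che04}, one path on the line \cite{CL04}, and random walks at
scales above the mean \cite{CLM14}. We refer to the monograph \cite{Che10}
for a general account. To our knowledge, neither tail of $\gamma_k$ had been
determined for any $k\ge3$.

The obstacle is the renormalization. For $k=2$ the counterterm is
deterministic, and cutting the time interval in two produces a nonnegative
mutual intersection local time. Both estimates in \eqref{BC} rest on this
decomposition. For $k\ge3$ the counterterms are random, and the cross terms
are themselves renormalized and have no sign.

\subsection{Main results}
Throughout, we fix $k\ge2$ and real numbers $c_1,\dots,c_{k-1}$, and set
\[
 X=\sum_{l=1}^kc_l\gamma_l(1),\qquad c_k=1 .
\]
The lower-order terms allow, in particular, any constant to be added to
$u_\eps$ in \eqref{def}. Let $S_k$ be the best constant in the
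Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
 \int_{\R^2}g^{2k}\,dx\le S_k\|g\|_{L^2}^2\|\nabla g\|_{L^2}^{2k-2},
 \qquad g\in W^{1,2}(\R^2).
\end{equation}

\begin{theorem}\label{thm_up}
For every $k\ge2$,
\[
 \lim_{a\to\infty}\frac{\log\PP(X\ge a)}{a^{1/(k-1)}}=-\beta_k,
 \qquad\text{where}\quad
 \beta_k=\frac12\Big(\frac{k!}{S_k}\Big)^{1/(k-1)}.
\]
\end{theorem}

The lower tail involves the generalized Laguerre polynomial $L^{(1)}_{k-1}$.
Define
\begin{equation}\label{qk}
 q_k(y)=\sum_{l=1}^k\binom{k-1}{l-1}(-1)^{k-l}\frac{y^{l-1}}{l!}
 =\frac{(-1)^{k-1}}{k}L^{(1)}_{k-1}(y),
 \qquad d_k=-\min_{y\ge0}q_k(y).
\end{equation}
The polynomial $q_k$ has a positive leading coefficient and simple positive
zeros, so $0<d_k<\infty$. For example, $d_2=1$, $d_3=1/2$ and $d_4=1$.

\begin{theorem}\label{thm_low}
For every $k\ge2$,
\[
 \lim_{a\to\infty}\frac{\log\big(-\log\PP(X\le-a)\big)}{a^{1/(k-1)}}
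 =\frac{2\pi}{d_k^{1/(k-1)}}.
\]
\end{theorem}

The first consequence concerns the polymer measure proportional to
$e^{-\lambda X}\,d\PP$. It shows, for instance, that any three-body
repulsion makes this measure normalizable, however strong the two-body
attraction.

\begin{corollary}\label{cor_poly}
We have $\E e^{-\lambda X}<\infty$ for every $\lambda>0$, and
\[
 \lim_{\lambda\to\infty}
 \frac{\log\E e^{-\lambda X}}{\lambda(\log\lambda)^{k-1}}
 =\frac{d_k}{(2\pi)^{k-1}}.
\]
\end{corollary}

The second concerns the self-similar version of $\gamma_k$, namely
\begin{equation}\label{tilde}
 \widetilde\gamma_k(t)=\sum_{l=1}^k\binom{k-1}{l-1}(-h(t))^{k-l}\gamma_l(t),
 \qquad h(t)=\frac{\log t}{2\pi}.
\end{equation}

\begin{corollary}\label{cor_lil}
For every $k\ge2$, almost surely,
\[
 \limsup_{t\to\infty}\frac{\widetilde\gamma_k(t)}{t(\log\log t)^{k-1}}
 =\frac{2^{k-1}S_k}{k!},\qquad
 \liminf_{t\to\infty}\frac{\widetilde\gamma_k(t)}{t(\log\log\log t)^{k-1}}
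 =-\frac{d_k}{(2\pi)^{k-1}}.
\]
\end{corollary}

Our last result decides the critical case for double points.

\begin{theorem}\label{thm_crit}
At the critical exponent $\beta_2=1/S_2$ we have
$\E e^{\beta_2\gamma_2(1)}=\infty$. Hence $\E e^{\beta\gamma_2(1)}$ is finite
if and only if $\beta<\beta_2$.
\end{theorem}

\subsection{Proof strategies and remarks}
Our starting point is the work of Wang, Xia and Zheng \cite{WXZ26} on the
hyperbolic Anderson model with rough noise. They need the exact exponential
integrability of a two-path Brownian energy that has no sign. They stop the
paths at exponential times, so that moments become sums of products of
resolvents. For the cutoff error, they extract a small factor from a fixed
proportion of the variables without increasing the factorial growth
\cite[Section~3]{WXZ26}. At a fixed cutoff they use the compactification of
Mukherjee and Varadhan \cite{MV16}. Scaling returns them to a fixed time, and
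a Schr\"odinger ground state gives the lower bound. We carry this scheme over
to one path with random counterterms.

\smallskip\noindent$\bullet$ \textbf{The upper tail.}
We approximate $\gamma_k$ by the integral of a Wick polynomial in the
occupation density, smoothed at scale $\eps$. At an exponential time, the
$n$th moment of the error is a sum of graph integrals with $n$ vertices of
bounded degree. The counterterms give every vertex total mass zero. For fixed
$n$, cancellations of this kind are classical \cite{Dyn88,LG90,Ros96}. We use
them on an independent set of vertices and obtain the bound
$(C\eps^\delta n^k)^n$, uniformly in $n$. This makes the error negligible at
the large deviation scale.

\smallskip\noindent$\bullet$ \textbf{The lower tail.}
After scaling to time $t$, the Wick polynomial is close to
$r\mapsto rh^{k-1}q_k(r/h)$, with $h=h(t)$. Its integral along the occupation
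density is therefore at least about $-d_kh^{k-1}t$. Combining such a bound
with a moment estimate for the error is Nelson's argument \cite{Nel66}, but
with a single cutoff it loses the constant. We choose the cutoff separately
in each unit square. The squares that need a finer cutoff are counted with a
local factorial estimate, of the type used in constructive field theory
\cite{GJ87}. For the converse, we steer the path through about $t/h$ discs
and make its occupation density close to $yh$ in each, where $y$ nearly
minimizes $q_k$.

\smallskip\noindent$\bullet$ \textbf{The critical moment.}
We tilt the path on $[0,t]$ by the optimizer of \eqref{GN}. At $\beta_2$,
energy and entropy cancel to order $t$, and renormalization costs a factor
$t^{-\beta_2/2\pi}$. Averaging over the position of the optimizer gains a
factor $t$, which wins because $\beta_2<2\pi$. Such zero-mode factors are
familiar from instanton calculations in physics; see \cite{BP80}.

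\begin{remark}[The optimal strategy]
Since $q_2(y)=y/2-1$ is smallest at $y=0$, a path makes $\gamma_2$ very
negative by spreading out. In contrast, $q_3(y)=1-y+y^2/6$ is positive at $0$
and smallest at $y=3$. The paths that we use to make $\gamma_3(1)\le-a$ have
a smoothed occupation density close to $3\sqrt{2a}$ wherever they spend most
of their time.
\end{remark}

\begin{remark}[Scope]
For $k=2$, Theorems~\ref{thm_up} and~\ref{thm_low} and their corollaries
follow from \cite{BC04}, and the second relation in \eqref{BC} is finer than
Theorem~\ref{thm_low}. For $k\ge3$ we do not obtain an asymptotic equivalent
of $\log\PP(X\le-a)$, and we do not treat the analogue of
Theorem~\ref{thm_crit}.
\end{remark}

\noindent$\bullet$ \textbf{Organization of the paper.}
Section~\ref{sec_pre} sets up the scaling, the Wick polynomials and the large
deviation bounds at a fixed cutoff. Section~\ref{sec_err} estimates the
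cutoff error. The three theorems are proved in
Sections~\ref{sec_up}--\ref{sec_crit}, and the corollaries in
Section~\ref{sec_cor}.

\section{Preliminaries}\label{sec_pre}

Let $\zeta$ be an exponential time of mean one, independent of $B$. We write
$\PP_z$ when $B$ starts at $z$, and $\|\cdot\|_n$ for the norm of $L^n(\PP)$.
The open disc of radius $L$ about the origin is $\D_L$, and $Q_b=b+[0,1)^2$
for $b\in\Z^2$. Constants $C$, and those implicit in $O(\cdot)$, may depend
on $k$, $f$ and the $c_l$. Any further dependence is indicated.

\subsection{The Green function and scaling}
We have $G(x)=\pi^{-1}K_0(\sqrt2|x|)$, where $K_0$ is the modified Bessel
function. Hence $G(x)+\pi^{-1}\log|x|$ has a finite limit at $0$, and
\[
 G(x)\le C(1+|\log|x||)e^{-|x|},\qquad |\nabla G(x)|\le C|x|^{-1}e^{-|x|}.
\]
Let $\|\cdot\|_{(b)}$ be the norm of $L^{2k}(b+[-1,1]^2)$. For $b\in\Z^2$ and
$|y|,|y'|\le k$,
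\begin{equation}\label{Gbd}
\begin{aligned}
 \|G(\cdot+y)\|_{(b)}&\le Ce^{-|b|/2},\\
 \|G(\cdot+y)-G(\cdot+y')\|_{(b)}&\le C|y-y'|^{1/(4k)}e^{-|b|/2}.
\end{aligned}
\end{equation}
The second bound follows by interpolating between $L^{4k}$ and $L^1$, where
the gradient estimate gives a factor $|y-y'|$.

Let $M(u)$ be the lower triangular $k\times k$ matrix with entries
$M(u)_{li}=\binom{l-1}{i-1}(-u)^{l-i}$. The binomial theorem gives
$M(u)M(v)=M(u+v)$. In vector notation,
$\gamma_\eps=M(u_\eps)\alpha_\eps$ and
$\widetilde\gamma(t)=M(h(t))\gamma(t)$. By Brownian scaling, the processes
$s\mapsto\alpha_\eps(ts)$ and $s\mapsto t\alpha_{\eps/\sqrt t}(s)$ have the
same law. Since $u_{\eps/\sqrt t}-u_\eps\to h(t)$, it follows that
\begin{equation}\label{scale}
 (\widetilde\gamma(ts))_{s>0}\overset{d}{=}(t\widetilde\gamma(s))_{s>0}.
\end{equation}

Put $c_l(t)=\sum_ic_iM(h(t))_{il}$ and
\[
 \Gamma=\sum_{l=1}^kc_l\widetilde\gamma_l(\zeta)
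       =\sum_{l=1}^kc_l(\zeta)\gamma_l(\zeta).
\]
By \eqref{scale},
\begin{equation}\label{law}
 \Gamma/\zeta\ \text{ has the law of $X$ and is independent of $\zeta$.}
\end{equation}
We may therefore work entirely at the exponential time. In what follows
$t\ge e^{2\pi}$ is a large parameter and $h=h(t)\ge1$. The conditional law
$\PP^{(t)}=\PP(\,\cdot\mid t\le\zeta\le t+1)$ satisfies
$\PP^{(t)}\le2e^t\,\PP$. For $\zeta\in[t,t+1]$ we have $c_k(\zeta)=1$ and
\begin{equation}\label{cl}
 c_l(\zeta)=M(h)_{kl}+O(h^{k-l-1}),\qquad l<k.
\end{equation}

\subsection{Wick polynomials of the occupation density}
For $j\ge1$, let $\eps=2^{-j}$ and $v_j=\pi^{-1}\log(1/\eps)$. Define
\[
 \chi_i=\int\prod_{p=1}^if_\eps(y_p)\prod_{p=1}^{i-1}G(y_{p+1}-y_p)\,dy,
 \qquad
 \Theta_{im}=\sum_{\substack{i_1+\dots+i_m=i\\ i_1,\dots,i_m\ge1}}
 \chi_{i_1}\cdots\chi_{i_m}.
\]
Since $\chi_1=1$, the $k\times k$ matrix $\Theta$ is lower triangular with
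unit diagonal. For $1\le l\le k$, set
\[
 P_{l,j}(r)=\sum_{i=1}^l(\Theta^{-1})_{li}\frac{r^i}{i!},\qquad
 \Pi_j(r)=\sum_{l=1}^kc_l(\zeta)P_{l,j}(r).
\]
For a continuous path $\omega$ on a compact time interval and a Borel set
$A\subset\R^2$, define
\begin{gather*}
 \rho_j(x)=\int f_\eps(\omega(s)-x)\,ds,\qquad
 W_{l,j}(A;\omega)=\int_AP_{l,j}(\rho_j(x))\,dx,\\
 D_{l,j}(A;\omega)=W_{l,j+1}(A;\omega)-W_{l,j}(A;\omega).
\end{gather*}
The last two quantities depend only on the part of the path within distance
$1/2$ of $A$, and vanish if there is no such part. We omit $\omega$ when it
is $B|_{[0,\zeta]}$.

\begin{lemma}\label{lem_poly}
Let $\zeta\in[t,t+1]$, $j\ge1$ and $H=h+v_j$. Then, for all $r\ge0$,
\begin{equation}\label{shape}
 \big|\Pi_j(r)-rH^{k-1}q_k(r/H)\big|\le Cr(H+r)^{k-2}.
\end{equation}
Consequently,
\begin{equation}\label{nelson}
 \Pi_j(r)\ge-(d_k+C/H)H^{k-1}r\qquad\text{and}\qquad \Pi_j(r)\ge-CH^k .
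\end{equation}
\end{lemma}

\begin{proof}
For $|y|\le2$ we have $G(\eps y)=v_j+O(1+|\log|y||)$. Hence
$\chi_i=v_j^{i-1}(1+O(1/v_j))$, and the matrix with entries
$v_j^{m-i}\Theta_{im}$ equals $M(-1)+O(1/v_j)$. It is triangular with unit
diagonal, so its inverse is $M(1)+O(1/v_j)$. That is,
\begin{equation}\label{theta}
 (\Theta^{-1})_{li}=M(v_j)_{li}+O(v_j^{l-i-1}),\qquad i<l.
\end{equation}
By \eqref{cl} and $M(h)M(v_j)=M(H)$, the coefficient of $r^i/i!$ in $\Pi_j$
is $M(H)_{ki}+O(H^{k-i-1})$ for $i<k$, and it is $1$ for $i=k$. This proves
\eqref{shape}. Since $q_k$ has degree $k-1$ and a positive leading
coefficient, \eqref{shape} shows that $\Pi_j(r)\ge0$ for $r\ge y_0H$, where
$y_0$ is a constant. For $r\le y_0H$, both bounds in \eqref{nelson} follow
directly from \eqref{shape}.
\end{proof}

\subsection{Large deviations at a fixed cutoff}
Let $\mu_t=t^{-1}\int_0^t\delta_{B_s}\,ds$ and
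\[
 Z_j(t)=\frac1{k!}\int_{\R^2}(f_\eps*\mu_t)^k\,dx,\qquad \eps=2^{-j}.
\]

\begin{lemma}\label{lem_MV}
For all $j\ge1$ and $a>0$,
\[
 \limsup_{t\to\infty}t^{-1}\log\PP(Z_j(t)\ge a)\le-\beta_ka^{1/(k-1)}.
\]
\end{lemma}

\begin{proof}
We use two facts from \cite[Section~3 and Theorem~4.1]{MV16}. First, the
countable collections $\{\eta_i\}$ of measures on $\R^2$, each taken up to
translation and with total mass at most one, form a compact metric space. On
it, $\{\eta_i\}\mapsto\sum_i\int F\,d\eta_i^{\otimes k}$ is continuous
whenever $F$ is continuous, translation invariant, and tends to zero as
$\max_{p,q}|x_p-x_q|\to\infty$. Second, $\{\mu_t\}$ satisfies a large
deviation principle on this space with speed $t$. The rate is
$\frac12\sum_i\|\nabla g_i\|_{L^2}^2$ if $\eta_i=g_i^2\,dx$ with
$g_i\in W^{1,2}$ for all $i$, and is infinite otherwise.

Take $F(x_1,\dots,x_k)=\int\prod_pf_\eps(x_p-x)\,dx$. Consider a collection
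of finite rate in the closed set where the functional is at least $k!\,a$.
Young's inequality and \eqref{GN} give
\[
 k!\,a\le\sum_i\int(f_\eps*g_i^2)^k\le\sum_i\int g_i^{2k}
 \le S_k\Big(\sum_i\|\nabla g_i\|_{L^2}^2\Big)^{k-1}.
\]
Its rate is thus at least $\beta_ka^{1/(k-1)}$.
\end{proof}

Let $\psi_L$ be the positive first Dirichlet eigenfunction of $\D_L$,
extended by zero. Let $\mathcal G$ be the set of functions
$g=\varphi+c\psi_L$ with $\|g\|_{L^2}=1$, where $L\ge4$, $c>0$ and
$0\le\varphi\in C_c^\infty(\D_L)$. Every nonnegative $g\in W^{1,2}(\R^2)$
with $\|g\|_{L^2}=1$ is a $W^{1,2}$-limit of elements of $\mathcal G$. The
next lemma is the form of the Donsker--Varadhan lower bound that we need.

\begin{lemma}\label{lem_DV}
Let $g\in\mathcal G$ have radius $L$, and let $\eps,\eta>0$. For all large
$T$,
\[
 \inf_{|z|\le1}\PP_z\Big(B[0,T]\subset\D_L,\
 \|f_\eps*\mu_T-f_\eps*g^2\|_\infty\le\eta\Big)
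 \ge e^{-T(\frac12\|\nabla g\|_{L^2}^2+\eta)}.
\]
\end{lemma}

\begin{proof}
The potential $V=-\Delta g/(2g)$ is bounded on $\D_L$, and $g$ is the
Dirichlet ground state of $\frac12\Delta+V$, with eigenvalue $0$. Hence
\[
 d\QQ_z=\frac{g(B_T)}{g(z)}\,e^{\int_0^TV(B_s)ds}\,
 \mathbf 1_{\{B[0,T]\subset\D_L\}}\,d\PP_z
\]
defines an ergodic diffusion with invariant density $g^2$. For $|z|\le1$, its
densities at time one are uniformly bounded. By the ergodic theorem and
dominated convergence, $\int\phi\,d\mu_T\to\int\phi g^2$ in
$\QQ_z$-probability for each bounded $\phi$, uniformly in $|z|\le1$. Apply
this to $V$, for which $\int Vg^2=\frac12\|\nabla g\|_{L^2}^2$, and to a
finite net of the equicontinuous family $\{f_\eps(\cdot-x)\}$ on $\D_L$.
Then undo the change of measure, using that $g(B_T)/g(z)$ is bounded.
\end{proof}

\section{Estimates for the cutoff error}\label{sec_err}

The main estimate is the following.

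\begin{proposition}\label{prop_err}
There are $\delta\in(0,1)$ and $C$ such that, for all $1\le l\le k$, all
$j,s\ge1$, all even $n\ge2$ and all Borel sets $A\subset\R^2$,
\begin{align}
 \|D_{l,j}(A)\|_n&\le C2^{-\delta j}n^l,\label{global}\\
 \sum_{S\subset\Z^2,\ |S|=s}\E\prod_{b\in S}D_{l,j}(Q_b)^n
 &\le\big(C2^{-\delta j}n^l\big)^{ns}.\label{local}
\end{align}
Moreover, $W_{l,j}(\R^2)\to\gamma_l(\zeta)$ almost surely as $j\to\infty$.
\end{proposition}

Define the remainder
\[
 R_j(A;\omega)=\sum_{l=1}^kh^{k-l}\sum_{i\ge j}|D_{l,i}(A;\omega)|.
\]
By the proposition and \eqref{cl}, on $\{t\le\zeta\le t+1\}$ we have
\begin{equation}\label{split}
 \Big|\Gamma-\int_{\R^2}\Pi_j(\rho_j(x))\,dx\Big|\le CR_j(\R^2).
\end{equation}

\begin{corollary}\label{cor_err}
Let $\eta,K>0$. There is $j_*=j_*(\eta,K)$ such that
\[
 \PP_z\big(R_j(A)>\eta r^k\big)\le e^{-Kr}
\]
for all $j\ge j_*$, all $r\ge h\ge1$, all $z\in\R^2$ and all Borel sets $A$.
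\end{corollary}

\begin{proof}
By translating $A$, we may take $z=0$. Choose an even $n\in[r,3r]$. Since
$h\le n$, \eqref{global} gives $\|R_j(A)\|_n\le C2^{-\delta j}r^k$. This is
at most $\eta e^{-K}r^k$ for large $j$, and Markov's inequality applies.
\end{proof}

We derive the proposition from a bound for general local functionals. A
\emph{kernel} of degree $l\le k$ and range $\eps\le1/2$ is a family
$\kappa=(\kappa_1,\dots,\kappa_l)$, where $\kappa_i$ is a bounded Borel
function on $(\R^2)^i$ that vanishes unless all $|y_p|\le k\eps$. Set
\[
 \Phi_\kappa(A)=\sum_{i=1}^l\int_A\int_{0<t_1<\dots<t_i<\zeta}
 \kappa_i(B_{t_1}-x,\dots,B_{t_i}-x)\,dt_1\cdots dt_i\,dx.
\]
For $J\subset\{1,\dots,i-1\}$, define the signed measure
\[
 \kappa_{i,J}(dy)=\kappa_i(y)\prod_{p\in J}G(y_{p+1}-y_p)\,dy.
\]
Joining $p$ to $p+1$ for each $p\in J$ splits $\{1,\dots,i\}$ into $i-|J|$
intervals, which we call \emph{runs}. Put
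\[
 \sigma_m(\kappa)=\sum_{(i,J):\ i-|J|=m}\int d\kappa_{i,J},\qquad
 \|\kappa\|=\sum_{(i,J)}\int d|\kappa_{i,J}|.
\]
We call $\kappa$ \emph{null} if $\sigma_m(\kappa)=0$ for every $m$. Finally,
let $\mathcal W_{n,l}$ be the set of words $w=(w_1,\dots,w_{|w|})$ in the
letters $1,\dots,n$ in which each letter occurs between $1$ and $l$ times and
neighbouring letters differ.

\begin{lemma}\label{lem_graph}
Let $\kappa$ be a null kernel of degree $l$ and range $\eps$, and let
$\delta_0=1/(4k(2k+1))$. For all $n\ge1$ and Borel sets $A_a\subset Q_{b_a}$,
$1\le a\le n$,
\[
 \Big|\E\prod_{a=1}^n\Phi_\kappa(A_a)\Big|
 \le\big(C\|\kappa\|\eps^{\delta_0}\big)^n
 \sum_{w\in\mathcal W_{n,l}}\prod_{r=1}^{|w|}
 e^{-|b_{w_r}-b_{w_{r-1}}|/2},
\]
with the convention $b_{w_0}=0$.
\end{lemma}

We first show that the lemma implies the proposition.

\begin{proof}[Proof of Proposition~\ref{prop_err}]
Let $\kappa$ be null and let $n$ be even. Expand $\Phi_\kappa(A)^n$ using
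$\Phi_\kappa(A)=\sum_b\Phi_\kappa(A\cap Q_b)$. The absolute sum is bounded by
a polynomial in $\zeta$, so we may take expectations termwise. For each word
in Lemma~\ref{lem_graph}, keep only the $n$ exponential factors at which a
letter first occurs. Summing over $b_1,\dots,b_n$ in reverse order of first
occurrence gives at most $C^n$. Since $|\mathcal W_{n,l}|\le2n^{ln}$,
\begin{equation}\label{gen1}
 \|\Phi_\kappa(A)\|_n\le C\|\kappa\|\eps^{\delta_0}n^l.
\end{equation}

Next let $|S|=s$. Apply the lemma with $ns$ letters, of which $n$ are
assigned to each square in $S$. A word $w$ of length $N\le lns$ gives a
sequence $(b_{w_r})\in(\Z^2)^N$. This sequence determines $S$, and it arises
from at most $n^N$ words. The exponential weights of all sequences of length
$N$ sum to $C^N$. Therefore
\begin{equation}\label{gen2}
 \sum_{|S|=s}\E\prod_{b\in S}\Phi_\kappa(Q_b)^n
 \le\big(C\|\kappa\|\eps^{\delta_0}n^l\big)^{ns}.
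\end{equation}

Now let $\eps=2^{-j}$. The kernel whose only nonzero entry is
$\kappa_i=f_\eps^{\otimes i}$ has $\Phi_\kappa(A)=\int_A\rho_j^i/i!$ and
$\sigma_m(\kappa)=\Theta_{im}$. Hence $W_{l,j}$ comes from a kernel with
$\sigma_m=\mathbf 1_{\{m=l\}}$, whose norm is at most $Cj^k$ by
\eqref{theta}. So $D_{l,j}$ comes from a null kernel of degree $l$, range
$\eps$ and norm at most $Cj^k$. Now \eqref{gen1} and \eqref{gen2} give
\eqref{global} and \eqref{local} with $\delta=\delta_0/2$. In particular,
$W_{l,j}(\R^2)$ converges almost surely.

To identify the limit, note that $\gamma_{l,\eps}(\zeta)=\Phi_\kappa(\R^2)$
for
\[
 \kappa_i(y)=M(u_\eps)_{li}\,f_\eps(y_1)\prod_{p=1}^{i-1}f_\eps(y_{p+1}-y_p).
\]
Here $\int d\kappa_{i,J}=M(u_\eps)_{li}u_\eps^{|J|}$. Thus
$\|\kappa\|\le Cj^k$ and
$\sigma_m(\kappa)=(M(u_\eps)M(-u_\eps))_{lm}=\mathbf 1_{\{m=l\}}$. By
\eqref{gen1}, $\gamma_{l,\eps}(\zeta)-W_{l,j}(\R^2)\to0$ in $L^2$. Finally,
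$\gamma_{l,\eps}(\zeta)\to\gamma_l(\zeta)$ in probability, by \eqref{def} and
conditioning on $\zeta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_graph}]
The Markov property gives Kac's formula
\[
 \E\int_{0<t_1<\dots<t_N<\zeta}F(B_{t_1},\dots,B_{t_N})\,dt
 =\int F(z_1,\dots,z_N)\prod_{r=1}^NG(z_r-z_{r-1})\,dz,
\]
with $z_0=0$. Expand $\prod_a\Phi_\kappa(A_a)$, arrange all the time
variables in increasing order, and label each one by the factor $a$ from
which it comes. Merging equal neighbouring labels gives a word
$w\in\mathcal W_{n,l}$. Let $m_a$ be the number of occurrences of $a$ in $w$.
The terms that give $w$ correspond bijectively to the choices, for each $a$,
of a pair $(i,J)$ with $i-|J|=m_a$. Here $i$ is the number of times in factor
$a$, and $J$ records which successive ones are adjacent in the total order.

Map $\kappa_{i,J}$ forward by retaining the first and last point of each run.
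Let $\nu_m$ be the sum of these images over all pairs with $i-|J|=m$. It is a
signed measure on $(\R^2)^{2m}$ with total mass $\sigma_m(\kappa)=0$ and
total variation at most $\|\kappa\|$. On its support, all points have modulus
at most $k\eps$. Kac's formula yields
\begin{equation}\label{words}
 \E\prod_{a=1}^n\Phi_\kappa(A_a)
 =\sum_{w\in\mathcal W_{n,l}}\int I_w(y)\prod_{a=1}^n\nu_{m_a}(dy^{(a)}),
\end{equation}
where
\[
 I_w(y)=\int_{A_1\times\dots\times A_n}\prod_{r=1}^{|w|}
 G\big(x_{w_r}-x_{w_{r-1}}+y_r^{-}-y_{r-1}^{+}\big)\,dx_1\cdots dx_n.
\]
Here $y_r^-$ and $y_r^+$ are the first and last point of the $r$th run. They
are components of $y^{(w_r)}$, and $x_{w_0}=y_0^+=0$.

We use Finner's inequality \cite{Fin92} in the following form. If each
coordinate of a product probability space occurs in at most $2k$ of the
functions $F_r$, then $\int\prod_r|F_r|\le\prod_r\|F_r\|_{L^{2k}}$. Applied
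on $\prod_aQ_{b_a}$, it gives, for any functions $g_r$,
\begin{equation}\label{finner}
 \int_{A_1\times\dots\times A_n}\prod_r|g_r(x_{w_r}-x_{w_{r-1}})|\,dx
 \le\prod_r\|g_r\|_{(b_{w_r}-b_{w_{r-1}})}.
\end{equation}
By \eqref{Gbd}, $I_w$ is therefore bounded, which justifies Fubini's theorem
in \eqref{words}.

Call two letters adjacent if they are neighbours somewhere in $w$. Each
letter is adjacent to at most $2k$ others. So there is a set $\mathcal I$ of
at least $n/(2k+1)$ letters, no two of which are adjacent. Write
$\partial_aF=F-F|_{y^{(a)}=0}$. Since $\nu_{m_a}$ has mass zero, we may
replace $I_w$ in \eqref{words} by $(\prod_{a\in\mathcal I}\partial_a)I_w$.

No factor $G$ involves two letters of $\mathcal I$. The operators
$\partial_a$ thus act on disjoint groups of at most $2k$ factors. Telescoping
within each group produces at most $(2k)^n$ products. In each product,
$|\mathcal I|$ factors have the form $G(\cdot+y)-G(\cdot+y')$ with
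$|y-y'|\le k\eps$, and the others have the form $G(\cdot+y)$. All shifts have
modulus at most $2k\eps\le k$. Since $|w|\le kn$, \eqref{Gbd} and
\eqref{finner} bound the integral of such a product by
\[
 C^n\eps^{|\mathcal I|/(4k)}\prod_re^{-|b_{w_r}-b_{w_{r-1}}|/2}.
\]
Integration against $\prod_a|\nu_{m_a}|$ contributes at most $\|\kappa\|^n$.
This proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm_up}: the upper tail}\label{sec_up}

It suffices to show that $t^{-1}\log\PP(X\ge t^{k-1})\to-\beta_k$. Fix
$\eta\in(0,1)$. By dilating a near-optimizer of \eqref{GN} and approximating,
we find $g\in\mathcal G$ with
\[
 \frac1{k!}\int g^{2k}>1+\eta,\qquad
 \frac12\|\nabla g\|_{L^2}^2\le\beta_k(1+2\eta)^{1/(k-1)}.
\]
Let $K=3\beta_k+2$. Choose $j$, and $\eps=2^{-j}$, so that
$\frac1{k!}\int(f_\eps*g^2)^k>1+\eta$ and
\[
 \PP\big(CR_j(\R^2)>\eta t^k/2\big)\le e^{-Kt}\qquad\text{for all }t\ge e^{2\pi},
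\]
with $C$ as in \eqref{split}. This is possible by Corollary~\ref{cor_err}
with $r=t$.

Suppose that $t\le\zeta\le t+1$. Then $\rho_j\le C_jt$ and
$\int\rho_j=\zeta$. Also, $\rho_j-tf_\eps*\mu_t$ is nonnegative and has
integral at most one. By \eqref{shape},
\[
 \Big|\int\Pi_j(\rho_j)\,dx-t^kZ_j(t)\Big|\le C_jht^{k-1}.
\]
Since $Z_j(t)\le C_j$, \eqref{split} gives, for large $t$,
\[
 \PP^{(t)}\Big(\Big|\frac{\Gamma}{\zeta t^{k-1}}-Z_j(t)\Big|>\eta\Big)
 \le2e^{-(K-1)t}.
\]
Under $\PP^{(t)}$, the law of $Z_j(t)$ is unchanged, and $\Gamma/\zeta$ has
the law of $X$ by \eqref{law}. Hence
\[
 \PP(Z_j(t)\ge1+\eta)-2e^{-(K-1)t}\le\PP(X\ge t^{k-1})
 \le\PP(Z_j(t)\ge1-\eta)+2e^{-(K-1)t}.
\]
Apply Lemma~\ref{lem_DV}, with an arbitrarily small tolerance, on the left,
and Lemma~\ref{lem_MV} on the right. The error terms are negligible because
$K-1>3\beta_k$. All limit points of $-t^{-1}\log\PP(X\ge t^{k-1})$ therefore
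lie between $\beta_k(1-\eta)^{1/(k-1)}$ and $\beta_k(1+2\eta)^{1/(k-1)}$. Let
$\eta\downarrow0$. \qed

\section{Proof of Theorem~\ref{thm_low}: sharp bounds for the lower tail}
\label{sec_low}

Since $\log t=2\pi h$, Theorem~\ref{thm_low} follows from the next
proposition by taking logarithms twice and letting $\eta\downarrow0$.

\begin{proposition}\label{prop_low}
For every $\eta\in(0,d_k)$ there is $C_\eta$ such that, for all large $t$,
\begin{align}
 \PP\big(X\le-(d_k+\eta)h^{k-1}\big)&\le e^{-t},\label{low_ub}\\
 \PP\big(X\le-(d_k-\eta)h^{k-1}\big)&\ge e^{-C_\eta t}.\label{low_lb}
\end{align}
\end{proposition}

\subsection{Sharp upper bound}
\begin{proof}[Proof of \eqref{low_ub}]
Fix a small $\theta>0$ and put $j_0=\lceil\theta h\rceil$. For $j\ge j_0$,
call $b\in\Z^2$ \emph{bad at level $j$} if
$|D_{l,j}(Q_b)|>2^{-\delta j/2}$ for some $l\le k$. Let $N_{l,j}$ be the
number of $b$ for which this happens with a given $l$.

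Apply \eqref{local} with $n=2j^{k+2}$ and $s=\lfloor t/n\rfloor+1$, so that
$ns\ge t$. For large $t$ and all $j\ge j_0$, Markov's inequality gives
\[
 \PP(N_{l,j}>t/n)\le\big(C2^{-\delta j/2}n^k\big)^{ns}\le e^{-\delta jt/4}.
\]
We sum over $l$ and $j\ge j_0$. Outside an event of probability $e^{-3t}$,
\begin{equation}\label{count}
 \#\{b:\ b\text{ is bad at level }j\}\le kt\,j^{-k-2}
 \qquad\text{for all }j\ge j_0.
\end{equation}

Let $N_*$ be the number of squares within distance one of $B[0,\zeta]$. Let
$\tau_1<\tau_2<\cdots$ be the successive times at which $B$ has moved
distance one from its position at the previous such time. Then
$N_*\le C(1+\#\{i:\tau_i<\zeta\})$ and
$\PP(\tau_i<\zeta)=(\E e^{-\tau_1})^i$. Hence $N_*\le Ct$ outside an event of
probability $e^{-3t}$.

Assume \eqref{count}, $N_*\le Ct$ and $t\le\zeta\le t+1$. Let $j(b)$ be the
least $j\ge j_0$ such that $b$ is not bad at any level $i\ge j$. It is finite
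by \eqref{count}. Proposition~\ref{prop_err} gives
\[
 \gamma_l(\zeta)=\sum_b\Big(W_{l,j(b)}(Q_b)+\sum_{i\ge j(b)}D_{l,i}(Q_b)\Big),
\]
where at most $N_*$ squares contribute. By \eqref{cl},
\[
 \Gamma\ge\sum_b\int_{Q_b}\Pi_{j(b)}(\rho_{j(b)})\,dx
 -Cth^{k-1}2^{-\delta j_0/2}.
\]

For the squares with $j(b)=j_0$, we use the first bound in \eqref{nelson}.
Since $\int\rho_{j_0}=\zeta$ and $v_{j_0}\le\theta h$ for large $t$, their
total contribution is at least
$-(d_k+C/h)(1+\theta)^{k-1}h^{k-1}\zeta$.

A square with $j(b)=j+1>j_0$ is bad at level $j$. By the second bound in
\eqref{nelson} and $h\le j/\theta$, it contributes at least $-C_\theta j^k$.
By \eqref{count}, all such squares together contribute at least
$-C_\theta t\sum_jj^{-2}$. Thus
\[
 \Gamma/\zeta\ge-\big(d_k(1+\theta)^{k-1}+o(1)\big)h^{k-1},
\]
with a deterministic $o(1)$. This holds outside an event of
$\PP^{(t)}$-probability $4e^{-2t}$. Taking $\theta$ small and using
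\eqref{law} proves \eqref{low_ub}.
\end{proof}

\subsection{Sharp lower bound}
\begin{proof}[Proof of \eqref{low_lb}]
\emph{Step 1: the parameters.}
Choose $y>0$ with $q_k(y)<-d_k+\eta/2$. By approximating the indicator of a
unit square in $L^2\cap L^{2k}$, we find $g\in\mathcal G$ with
\begin{equation}\label{plateau}
 \int g^2q_k(yg^2)\,dx<-d_k+\eta/2.
\end{equation}
Let $L$ be its radius, and put
$K_0=y(\frac12\|\nabla g\|_{L^2}^2+2)$. Let $\theta\in(0,1)$ be small, to be
chosen in terms of $g$, $y$ and $\eta$. Fix $j\ge j_*(\theta,2K_0+1)$ so
large that $\|f_\eps*g^2-g^2\|_\infty\le\theta$ for $\eps=2^{-j}$. Set
\[
 N=\Big\lfloor\frac{t}{yh}\Big\rfloor,\quad T=\frac tN,\quad z_i=(4Li,0),
 \quad A_i=[4Li-2L,\,4Li+2L)\times\R .
\]
Then $T/h\to y$ as $t\to\infty$.

\emph{Step 2: the events.}
For $0\le i<N$, let $E_i$ be the event that $\zeta>(i+1)T$ and that the
following two conditions hold.
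\begin{itemize}
\item During $[iT,(i+1)T-1]$ the path stays in $z_i+\D_L$. The smoothed
occupation density $\rho^{(i)}$ of this piece satisfies
$\|\rho^{(i)}/(T-1)-g^2(\cdot-z_i)\|_\infty\le2\theta$.
\item During the next unit of time, its first coordinate stays in the
interval $(4Li-L-1,\,4L(i+1)+L+1)$, and it ends in $z_{i+1}+\D_1$.
\end{itemize}
Let $E_N$ be the event that $t<\zeta\le t+1$ and
$B[t,\zeta]\subset z_N+\D_L$. Suppose that the killed path is alive and in
$z_i+\D_1$ at time $iT$. The second condition, and likewise $E_N$, costs only
a constant factor. So by Lemma~\ref{lem_DV}, for large $t$, the conditional
probability of $E_i$ is at least $p:=e^{-K_0h}$.

For $0\le i\le N$, let $\omega_i$ be the restriction of $B$ to
$[(i-1)T,(i+1)T]\cap[0,\zeta]$, and let
\[
 F_i=\{R_j(A_i;\omega_i)\le\theta h^k\}.
\]
On $\bigcap_iE_i$, only the piece $\omega_i$ comes within distance one of
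$A_i$, and $A_0,\dots,A_N$ cover the unit neighbourhood of the path.
Therefore
\begin{equation}\label{Rsum}
 R_j(\R^2)\le(N+1)\theta h^k\qquad\text{on }\
 \Omega_*:=\bigcap_{i=0}^N(E_i\cap F_i).
\end{equation}

\emph{Step 3: the probability of $\Omega_*$.}
Let $c_0>0$ be the probability that a path is killed before moving distance
one. If $i<N$, $E_i$ occurs, and this happens after time $(i+1)T$, then the
path never returns near $A_i$. In that case $R_j(A_i;\omega_i)$ equals the
remainder of the whole killed path after time $(i-1)_+T$. For $i=N$ this
equality already holds on $E_N$. We apply the Markov property and
Corollary~\ref{cor_err} with $r=h$. Given the killed path up to time
$(i-1)_+T$, the probability of $E_i\cap F_i^c$ is at most
\[
 c_0^{-1}e^{-(2K_0+1)h}\le p^2/4
\]
for large $t$.

We now argue as in the proof of the Lov\'asz local lemma. Put
$a_i=\PP(\bigcap_{m\le i}(E_m\cap F_m))$ and $a_{-1}=a_{-2}=1$. For $i<N$,
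the event defining $a_i$ is determined at time $(i+1)T$. Hence
\[
 a_i\ge p\,a_{i-1}-\tfrac14p^2a_{i-2},\qquad0\le i\le N.
\]
By induction, $a_i\ge\frac p2a_{i-1}$. Thus
$\PP(\Omega_*)\ge(p/2)^{N+1}\ge e^{-C_\eta t}$.

\emph{Step 4: the value of $\Gamma$ on $\Omega_*$.}
On $\Omega_*$ we have $\rho_j=\sum_{i<N}\rho^{(i)}+\rho'$. The $\rho^{(i)}$
are supported in the disjoint discs $z_i+\D_{L+1}$. The remaining part
satisfies $0\le\rho'\le C_j$ and $\int\rho'\le N+1=o(t)$. In particular,
$\rho_j\le C_{g,y}h$ for large $t$. Uniformly for $0\le r\le C_{g,y}h$,
\eqref{shape} gives
\[
 \Pi_j(r)=rh^{k-1}\big(q_k(r/h)+o(1)\big).
\]
On this interval, $r\mapsto rq_k(r/h)$ has a Lipschitz constant depending
only on $g$ and $y$. We may therefore drop $\rho'$ and replace each
$\rho^{(i)}$ by $Tg^2(\cdot-z_i)$, which gives
\[
 \int\Pi_j(\rho_j)\,dx\le th^{k-1}
 \Big(\int g^2q_k(yg^2)\,dx+C_{g,y}\theta+o(1)\Big).
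\]
By \eqref{split} and \eqref{Rsum}, the same bound holds for $\Gamma$, with a
larger $C_{g,y}$. Choose $\theta$ with $C_{g,y}\theta<\eta/4$. Then
\eqref{plateau} gives $\Gamma/\zeta\le-(d_k-\eta)h^{k-1}$ on $\Omega_*$ for
large $t$. Together with \eqref{law} and Step~3, this proves \eqref{low_lb}.
\end{proof}

\section{Proof of Theorem~\ref{thm_crit}: the critical exponential moment}
\label{sec_crit}

Write $\beta=\beta_2=1/S_2$. By \eqref{scale},
\begin{equation}\label{crit_scale}
 \E e^{\beta\gamma_2(1)}=t^{-\beta/(2\pi)}\,\E e^{\beta\gamma_2(t)/t}
 \qquad\text{for every }t>0.
\end{equation}
We show that $\beta<2\pi$ and that $\E e^{\beta\gamma_2(t)/t}\ge ct$ for
$t\ge1$.

\smallskip\noindent\emph{Step 1: the ground state.}
By Weinstein \cite{Wei83}, \eqref{GN} with $k=2$ has a smooth, positive,
radial optimizer $g$, which we normalize by $\|g\|_{L^2}=1$. It satisfies
\begin{equation}\label{EL}
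 \tfrac12\Delta g+Vg=\Lambda g,\qquad V=\beta g^2,\qquad
 \Lambda=\tfrac12\|\nabla g\|_{L^2}^2=\tfrac\beta2\int g^4 .
\end{equation}
The Gaussian $\pi^{-1/2}e^{-|x|^2/2}$ gives the ratio $1/(2\pi)$ in
\eqref{GN}. It is not an optimizer, because it does not solve the
Euler--Lagrange equation \eqref{EL}. Hence $\beta<2\pi$.

We use standard facts on Schr\"odinger operators from \cite{Sim82}. The
potential $V$ is bounded and vanishes at infinity, and $g>0$. So $0$ is the
top of the spectrum of $\frac12\Delta+V-\Lambda$, it is a simple isolated
eigenvalue, and $g$ decays exponentially. The semigroup of this operator has
a continuous symmetric kernel $k_s$, and
\begin{equation}\label{ks}
 k_s(x,x')\ge e^{-\Lambda s}p_s(x-x'),\qquad
 k_s(x,x)=\int k_{s/2}(x,x')^2dx'\ge g(x)^2 .
\end{equation}
The first bound uses $V\ge0$. The second follows from Cauchy--Schwarz and
$\int k_{s/2}(x,x')g(x')\,dx'=g(x)$.

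Define a probability measure $\QQ$ for the pair $(x,B)$ by
\[
 d\QQ=g(x)g(x+B_t)e^{U}\,dx\,d\PP,\qquad
 U=\int_0^t\big(V(x+B_s)-\Lambda\big)\,ds.
\]
Under $\QQ$, the process $Y_s=x+B_s$, $s\le t$, is stationary, and
$(Y_0,Y_s)$ has density $g(x)k_s(x,x')g(x')$. The law of $B$ has the density
$Z=\int g(x)g(x+B_t)e^U\,dx$ with respect to $\PP$. It is positive and
bounded for fixed $t$. By Jensen's inequality,
\begin{equation}\label{jensen}
 \log\E e^{\beta\gamma_2(t)/t}
 \ge\frac\beta t\,\E_\QQ\gamma_2(t)-\E_\QQ\log Z.
\end{equation}

\smallskip\noindent\emph{Step 2: the energy.}
We have
\[
 \E_\QQ\gamma_{2,\eps}(t)=\int_0^t(t-s)J_\eps(s)\,ds-tu_\eps,
\]
where
\[
 J_\eps(s)=\iint g(x)k_s(x,x+y)g(x+y)f_\eps(y)\,dx\,dy .
\]
Since $\int g(x)g(x+y)\,dx\ge1-\Lambda|y|^2$, \eqref{ks} gives
$J_\eps(s)\ge(1-\Lambda\eps^2)e^{-\Lambda s}\int p_sf_\eps$. For
$s\le1\le t$ we have $(t-s)e^{-\Lambda s}\ge t(1-Cs)$. Also,
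$\int_0^1(1-Cs)p_s(y)\,ds\ge G(y)-C'$, because $sp_s\le1/(2\pi)$. Hence, for
small $\eps$,
\[
 \int_0^1(t-s)J_\eps(s)\,ds\ge(1-\Lambda\eps^2)\,t\,(u_\eps-C').
\]
For $s\ge1$, Fatou's lemma and \eqref{ks} give
$\liminf_{\eps\to0}J_\eps(s)\ge\int g^4$. Since $Z$ is bounded,
$\E_\QQ\gamma_{2,\eps}(t)\to\E_\QQ\gamma_2(t)$. Using Fatou's lemma in $s$
and \eqref{EL}, we conclude that
\begin{equation}\label{energy}
 \frac\beta t\,\E_\QQ\gamma_2(t)
 \ge\frac{\beta(t-1)^2}{2t}\int g^4-\beta C'\ge\Lambda t-C.
\end{equation}

\smallskip\noindent\emph{Step 3: the entropy.}
Let $\overline Y=t^{-1}\int_0^tY_s\,ds$. Since $g$ is radial, $Y_s$ is
centred. The spectral gap makes its covariances decay exponentially, so
$\E_\QQ|\overline Y|^2\le C/t$.

Let $\phi(y)=(t/\pi)e^{-t|y|^2}$, a probability density on $\R^2$. For fixed
$B$, the variable $\overline Y$ is a translate of $x$, so
$\int\phi(\overline Y)\,dx=1$. Therefore
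\[
 \E_\QQ\big[Z\phi(\overline Y)e^{-U}\big]
 \le\|g\|_\infty^2\,\E Z=\|g\|_\infty^2 .
\]
By \eqref{EL}, $\E_\QQ U=t(\beta\int g^4-\Lambda)=\Lambda t$. A second
application of Jensen's inequality gives
\begin{equation}\label{entropy}
 \E_\QQ\log Z\le2\log\|g\|_\infty+\E_\QQ U-\E_\QQ\log\phi(\overline Y)
 \le\Lambda t-\log t+C.
\end{equation}

By \eqref{jensen}, \eqref{energy} and \eqref{entropy}, we have
$\E e^{\beta\gamma_2(t)/t}\ge ct$. Then \eqref{crit_scale} gives
$\E e^{\beta\gamma_2(1)}\ge ct^{1-\beta/(2\pi)}$ for all $t\ge1$. Letting
$t\to\infty$ proves the first assertion. The second follows from the first
and Theorems~\ref{thm_up} and~\ref{thm_low}. \qed

\section{Proofs of the corollaries}\label{sec_cor}

\begin{proof}[Proof of Corollary~\ref{cor_poly}]
Finiteness follows at once from Theorem~\ref{thm_low}. Put
$a_\lambda=d_k(\log\lambda/2\pi)^{k-1}$ and fix $\eta\in(0,1)$. For large
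$\lambda$, the theorem gives
\[
 \PP(X\le-(1-\eta)a_\lambda)\ge e^{-\lambda},\qquad
 \PP(X\le-a)\le e^{-2\lambda a}\quad\text{for all }a\ge(1+\eta)a_\lambda.
\]
Hence
$e^{(1-\eta)\lambda a_\lambda-\lambda}\le\E e^{-\lambda X}
\le e^{(1+\eta)\lambda a_\lambda}+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_lil}]
We first obtain a modulus of continuity. Write $W_{l,j}[s]$ and $D_{l,j}[s]$
for the functionals with $A=\R^2$ and $\omega=B|_{[0,s]}$. They vanish at
$s=0$ and are Lipschitz on $[0,2]$ with constant $C4^{kj}$. For even $n$, it
follows that
\[
 \E\sup_{s\le2}|D_{l,j}[s]|^{n+1}
 \le C_n4^{kj}\,\E\int_0^2|D_{l,j}[s]|^nds
 \le C_n4^{kj}2^{-\delta jn},
\]
by \eqref{global}. Taking $n$ large gives
$\|\sup_{s\le2}|D_{l,j}[s]|\|_p\le C_p2^{-\delta j/2}$ for every finite $p$.
So $W_{l,j}[\cdot]$ converges uniformly on $[0,2]$. By
Proposition~\ref{prop_err} and Fubini's theorem, the limit equals $\gamma_l$
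at almost every time, and hence everywhere by continuity. For $r\in(0,1/2]$,
choose $j$ with $4^{kj}$ comparable to $r^{-1/2}$. This yields
\begin{equation}\label{modulus}
 \Big\|\sup_{|s-1|\le r}|\widetilde\gamma_k(s)-\widetilde\gamma_k(1)|\Big\|_p
 \le C_pr^{\delta/(8k)}.
\end{equation}

For $\theta>0$, put
\[
 a_n(\theta)=\Big(\frac{\theta\log n}{\beta_k}\Big)^{k-1},\qquad
 b_n(\theta)=d_k\Big(\frac{\theta\log\log n}{2\pi}\Big)^{k-1}.
\]
By Theorems~\ref{thm_up} and~\ref{thm_low}, the series
$\sum_n\PP(\gamma_k(1)\ge a_n(\theta))$ and
$\sum_n\PP(\gamma_k(1)\le-b_n(\theta))$ converge for $\theta>1$ and diverge
for $\theta<1$. Fix $\eta\in(0,1)$.

First take $t_n=\exp(n^{1-\eta})$, so that $t_{n+1}/t_n-1=O(n^{-\eta})$. We
use \eqref{scale}, \eqref{modulus} with large $p$, and the Borel--Cantelli
lemma. Almost surely, for all large $n$ and all $t\in[t_n,t_{n+1}]$,
\[
 -b_n(1+\eta)-1\le\widetilde\gamma_k(t)/t_n\le a_n(1+\eta)+1 .
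\]

Next take $t_n=\exp(n^{1+\eta})$ and $s_n=t_n-t_{n-1}$. Let $\xi_n$ be
$\widetilde\gamma_k(s_n)/s_n$, computed for the reversed path
$s\mapsto B_{t_n-s}-B_{t_n}$. The $\xi_n$ depend on disjoint increments of
$B$, so they are independent copies of $\gamma_k(1)$. Since $f$ is even,
reversal leaves $\widetilde\gamma_k(t_n)$ unchanged. Hence \eqref{scale} and
\eqref{modulus} give $|\widetilde\gamma_k(t_n)-s_n\xi_n|\le t_n$ for all
large $n$, almost surely. By the second Borel--Cantelli lemma, each of the
events $\{\xi_n\ge a_n(1-\eta)\}$ and $\{\xi_n\le-b_n(1-\eta)\}$ occurs
infinitely often.

In the two cases $\log\log t_n=(1\mp\eta)\log n$. Since
$\beta_k^{1-k}=2^{k-1}S_k/k!$, letting $\eta\downarrow0$ proves both laws.
\end{proof}

\end{document}
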